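# A Characterization of the Equivalence of Bayesian and Dominant-Strategy Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a designer who faces agents with independent private values lose nothing by insisting on dominant strategies? Equivalence with Bayesian implementation is known to hold when each valuation is linear in a single index of the type, and to fail in examples. I give a necessary and sufficient condition for finitely many alternatives, analytic valuations, types of any dimension, and a designer with arbitrary costs. Equivalence holds if and only if every agent is either linear or a *Hotelling agent*. A Hotelling agent values two varieties, nobody else's private information bears on which one she receives, and none of her types is dominated by a lottery over her types. Necessity follows from the upper envelope of virtual values, and sufficiency from an explicit construction. As the main application, I show that dominant-strategy auctions of bundles are optimal for all priors and costs exactly when valuations have the quality-index form.

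## 1 Introduction

A dominant-strategy mechanism does not ask participants to forecast one another. This robustness is sometimes free. Manelli and Vincent (2010) show that every Bayesian single-object auction can be replaced by a dominant-strategy auction with the same interim utilities. Gershkov, Goeree, Kushnir, Moldovanu and Shi (2013) and Kushnir and Liu (2019) extend the result to every environment in which each agent's private information enters through one scalar index that multiplies a function of the alternative. I call such agents *linear*.

These results leave the converse open. Beyond the linear case there are counterexamples, but to my knowledge no description of the environments in which equivalence holds. Is linearity necessary? If not, what else is possible?

This paper answers both questions (Theorem 1). Linearity is not necessary, and exactly one further kind of agent is compatible with equivalence. The leading example is a bidder on a Hotelling line with convex transport costs who, on winning, receives one of two varieties. Every other departure from linearity destroys the equivalence.

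I build on two ideas from Feng's (2025) analysis of single-buyer bundling. The first is to solve an incentive problem by taking the upper envelope of virtual values, whose strict best responses determine the solution. Feng asks when the envelope is implementable. I look instead for envelopes that are implementable on average over the other agents' types, but not at each of their types. An equivalent mechanism must stay on the envelope, so it cannot have dominant strategies.

The second idea is that failing to be a best response is the same as being dominated by a lottery, and that a chord test detects this. Feng applies the test to bundles, and I apply it to *types*. In a Hotelling environment, a type that falls below a chord produces a counterexample. When no type does, the chords are the pieces from which I assemble the dominant-strategy mechanism.

The main application adds competing buyers to Feng's bundling model. Suppose values increase in a one-dimensional type. Then dominant strategies cost the seller nothing, for all priors and costs, if and only if valuations have the quality-index form (Theorem 2). In particular, single crossing is not enough.

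### 1.1 Related Literature

**Equivalence results:** Myerson (1981) and Mookherjee and Reichelstein (1992) implement particular optimal allocation rules in dominant strategies. The closest papers are Gershkov et al. (2013) and Kushnir and Liu (2019), and the all-linear case of Theorem 1 is theirs. They minimize a convex functional subject to given marginals, following Gutmann, Kemperman, Reeds and Shepp (1991). I borrow this device, with a functional that generates McFadden's (1978) nested logit. For Hotelling agents a second step is needed (Proposition 1).

**Counterexamples:** Equivalence fails in specific nonlinear or multidimensional environments (Jehiel, Moldovanu and Stacchetti 1999; Gershkov et al. 2013; Yao 2017; Manelli and Vincent 2019). Theorem 1 classifies all analytic environments. Tang and Wang (2016) find a revenue gap even with linear agents, when participation constraints are imposed ex post. Here they are interim.

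**Dominance and convex environments:** The duality between best responses and dominance by lotteries is due to Pearce (1984), and I need only its linear form. Linearity of an agent is the property that Kartik, Lee and Rappoport (2024) characterize as monotonic differences in convex environments, up to reordering types. Feng (2025) and Yang (2026) use dominance to identify optimal menus for a single agent.

## 2 Setup

There are $n$ agents and a finite set $A$ of alternatives. Agent $i$'s type lies in an open convex subset $T_i$ of a Euclidean space. She values alternative $a$ at $v_i(a,t_i)$, which is real analytic in $t_i$, and her utility is quasi-linear in money. I write $v_i(t_i)\in\mathbb R^A$ for her vector of values.

A *prior* is a product of finitely supported distributions on the $T_i$. Section 3.4 treats continuous priors. A mechanism is a pair $(x,u)$ defined on the support, where $x(t)\in\Delta(A)$ is the allocation and $u_i(t)$ is agent $i$'s utility net of her payment. It is dominant-strategy incentive compatible if
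$$u_i(t_i',t_{-i})\ge u_i(t_i,t_{-i})+[v_i(t_i')-v_i(t_i)]\cdot x(t_i,t_{-i})\quad\text{for all } i,t_i,t_i',t_{-i}.\tag{DIC}$$
It is Bayesian incentive compatible (BIC) if the same inequalities hold for the interim allocation $X_i(t_i)=\mathbb E[x\mid t_i]$ and the interim utility $U_i(t_i)=\mathbb E[u_i\mid t_i]$.

The designer has a cost vector $c\in\mathbb R^A$. Her profit, which is payments less cost, equals
$$\mathbb E\Big[\Big(\sum_i v_i(t_i)-c\Big)\cdot x(t)\Big]-\sum_i\mathbb E[U_i].\tag{1}$$

**Definition 1.** The environment has the *equivalence property* if, for every prior, cost vector and BIC mechanism, some DIC mechanism has the same interim utilities and at least the same profit.

Agent $i$ *distinguishes* $a$ from $b$ if $v_i(a,\cdot)-v_i(b,\cdot)$ is not constant. She is *informed* if she distinguishes some pair. With at most one informed agent the equivalence is trivial, because that agent's interim lottery can be used at every profile. I therefore assume throughout that **at least two agents are informed**.

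An assignment of lotteries to finitely many types of one agent is *(strictly) implementable* if some payments make each type (strictly) prefer its own lottery. Implementability is a closed condition (Rochet 1987), and strict implementability is an open one.

## 3 Solving the Problem

### 3.1 Linear Agents and Hotelling Agents

**Definition 2.** Agent $i$ is *linear* if $v_i(a,t)=g(a)\xi(t)+\alpha(a)+\beta(t)$ for some real functions $g,\xi,\alpha,\beta$.

Given functions $p,q$ on $T_i$, let $z_t=(p(t),q(t))$. Type $t$ is *strictly dominated* if some convex combination of the points $z_{t'}$, $t'\in T_i$, exceeds $z_t$ in both coordinates. By the separating hyperplane theorem, $t$ is not strictly dominated if and only if it maximizes $(1-\lambda)p+\lambda q$ for some $\lambda\in[0,1]$.

**Definition 3.** Agent $i$ is a *Hotelling agent* if there are disjoint nonempty sets $P,Q\subseteq A$, qualities $\kappa(a)>0$, and real functions $p,q,\alpha,\beta$ such that:

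1. $v_i(a,t)-\alpha(a)-\beta(t)$ equals $\kappa(a)p(t)$ on $P$, equals $\kappa(a)q(t)$ on $Q$, and equals $0$ elsewhere;
2. no other agent distinguishes two alternatives in $P\cup Q$;
3. no type is strictly dominated.

The alternatives in $P\cup Q$ are those that serve the agent, with one of two varieties at some quality. By condition 2, the others' private information may bear on whether she is served, but not on how. By condition 3, each type is the keenest buyer of some lottery over the varieties.

**Theorem 1.** *The following are equivalent.*

1. *The environment has the equivalence property.*
2. *Every agent is linear or a Hotelling agent.*
3. *For every prior and BIC mechanism, some DIC mechanism has the same interim utilities, the same ex ante probability of each alternative, and the same expected payment from each agent.*

Statement 3 clearly implies statement 1. The next two subsections explain the other implications. All proofs are in the appendices.

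### 3.2 Necessity: The Upper Envelope

Fix agents $i\ne j$, distinct types $t^1,\dots,t^K$ of $i$, and types $s^0,s^1$ of $j$. For arbitrary vectors $h^k$ and $c\in\mathbb R^A$, define the virtual values
$$\phi(a;k,\omega)=v_i(a,t^k)+\nabla v_i(a,t^k)\cdot h^k+v_j(a,s^\omega)-c(a),\qquad \omega\in\{0,1\}.$$
In Myerson's virtual value, $h^k$ would be minus the inverse hazard rate. Let $M(k,\omega)$ be the set of alternatives that maximize $\phi(\cdot\,;k,\omega)$.

**Lemma 1.** *Suppose that some assignment of lotteries supported on the sets $M(k,0)$ is strictly implementable, and that no assignment supported on the sets $M(k,1)$ is implementable. Then the equivalence property fails.*

When $s^1$ is rare, the envelope is BIC. Interim utilities and profit then force every equivalent mechanism onto the envelope, including at $s^1$.

Let $[a]$ denote the function $v_i(a,\cdot)$ modulo constants. Agent $i$ is linear exactly when the points $[a]$ lie on a line. Call three alternatives a *curved triple* for $i$ if their points do not.

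For types $t,t'$, let $d=v_i(t')-v_i(t)$. Call the pair *generic* if:

- $d(a)\ne d(b)$ whenever $[a]\ne[b]$; and
- on each curved triple, the partial derivatives of $v_i$ at $t$ and $t'$, together with the constant vector, span $\mathbb R^3$.

**Lemma 2.** *Generic pairs are dense. Suppose the equivalence property holds, $(t,t')$ is generic, and $\{a,m,b\}$ is a curved triple for $i$ with $d(a)<d(m)<d(b)$. Then no other agent distinguishes $a$ from $b$.*

Other agents can therefore single out only the middle alternative. When one does, every type must pass the chord test.

**Lemma 3.** *Suppose the equivalence property holds, $\{a,m,b\}$ is a curved triple for $i$, and another agent distinguishes $m$ from $a$ but not $a$ from $b$. Let $p=v_i(a,\cdot)-v_i(m,\cdot)$ and $q=v_i(b,\cdot)-v_i(m,\cdot)$. Then no type of $i$ is strictly dominated.*

Appendix A shows that these restrictions on triples force a nonlinear agent to be a Hotelling agent.

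### 3.3 Sufficiency: Constructing the Mechanism

The construction has two steps. The first rearranges the allocation so that each Hotelling agent's types can be ranked, with higher-ranked types served more often and at higher qualities. This ranking need not follow the order of the types along the Hotelling line. The second step decides which variety the agent receives at each report of the others. It rests on the following single-agent result.

Consider finitely many types with points $z_t\in\mathbb R^2$. A *menu* consists of utilities $U(t)\in\mathbb R$ and amounts $G(t)\in\mathbb R^2_+$ of the two varieties such that
$$U(t')\ge U(t)+G(t)\cdot(z_{t'}-z_t)\quad\text{for all }t,t'.\tag{2}$$
Let $s$ be a random state with finitely many values. Type $t$ has capacity $\sigma(t,s)\ge0$ in state $s$. Amounts $G$ use up $\nu(t)\cdot G$ of this capacity, where $\nu(t)\in\mathbb R^2_{++}$.

**Proposition 1.** *Suppose that no type is strictly dominated. Suppose also that the types can be ranked so that $\sigma(\cdot,s)$ is nondecreasing for every $s$ and $\nu$ is nonincreasing. If a menu $(U,G)$ satisfies $\nu(t)\cdot G(t)\le\mathbb E[\sigma(t,s)]$ for all $t$, then it is the expectation of menus $(u_s,G_s)$ that satisfy $\nu(t)\cdot G_s(t)\le\sigma(t,s)$ for all $t$ and $s$.*

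Each chord of the frontier of types defines a lottery and a price, and the types above the chord want to buy that lottery. The proof repeatedly subtracts such an offer from the group of types with the largest allocation. Groups merge but never split. The offers can therefore be restored in reverse order, each spread over the states in proportion to the capacity left for its lowest-ranked buyer.

### 3.4 Discussion of Assumptions

Definition 1 allows every cost vector. This is the same as allowing arbitrary type-independent terms in the valuations, as the linear model of Gershkov et al. (2013) does. An environment that violates Theorem 1 may still satisfy equivalence for particular costs. Two unrelated screening problems with additive costs are an example.

Analyticity is needed only for necessity. Finite support is needed for neither direction.

**Proposition 2.** *If some agent is neither linear nor Hotelling, the equivalence property fails for a prior with a density. Otherwise, statement 3 of Theorem 1 holds for all independent priors with compact support, with (DIC) and the equality of interim utilities holding almost everywhere.*

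## 4 Auctions of Bundles

A seller assigns disjoint bundles of finitely many goods to $n\ge2$ buyers and has an arbitrary cost for each assignment. Each buyer has a one-dimensional type and values only her own bundle. The empty bundle is worth zero, and the value of every other bundle is analytic and strictly increasing in the type. The seller maximizes profit subject to $U_i\ge0$.

Here a buyer is linear exactly when her valuation has the quality-index form of Feng (2025):
$$v_i(B,t)=g(B)\xi(t)+\alpha(B)+\beta(t).$$
One might hope that the failures in Theorem 1 involve only mechanisms that the seller would never use. The next result rules this out.

**Theorem 2.** *Some DIC auction maximizes profit among BIC auctions, for every prior and cost vector, if and only if every buyer's valuation has the quality-index form.*

For instance, if one buyer values two bundles at $t$ and $t^2$, then for some prior and costs the best Bayesian auction earns strictly more than the best dominant-strategy auction. The proof uses three types of that buyer and two types of one rival.

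## 5 Other Applications

### 5.1 Horizontal Differentiation

A seller can serve at most one of $n\ge2$ buyers, with either of two varieties. Buyer $i$ at location $t\in(0,1)$ values the varieties at
$$p(t)=r_1-C_i(t),\qquad q(t)=r_2-C_i(1-t),$$
where the transport cost $C_i$ is analytic and strictly increasing. Conditions 1 and 2 of Definition 3 hold. For a nonlinear buyer, condition 2 leaves no other choice of $P\cup Q$. A linear buyer's types lie on a downward-sloping line, so none is strictly dominated. Equivalence therefore holds if and only if no buyer has a strictly dominated type.

If every $C_i$ is convex, any average of the points $z_t$ lies weakly below the point of the average location. No location dominates another, so **equivalence holds**. Quadratic transport costs are one such case outside the linear theory. If some $C_i$ is strictly concave, type $1/2$ is strictly dominated by an even lottery over types $1/4$ and $3/4$, so **equivalence fails**.

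### 5.2 Public Decisions and Multidimensional Types

Suppose that every pair of alternatives is distinguished by at least two agents. Then condition 2 of Definition 3 cannot hold, and equivalence holds if and only if every agent is linear.

In any environment, a linear or Hotelling agent's valuation differences lie on a Lipschitz curve. Equivalence thus fails whenever some agent's valuation differences have a Jacobian of rank at least two at some type.

## 6 Conclusion

For analytic valuations, the equivalence of Bayesian and dominant-strategy implementation holds for linear agents, for Hotelling agents, and for no others. The boundary is drawn by the upper envelope of virtual values and by dominance among types. I do not classify arbitrary finite type spaces, where the derivatives in Lemma 1 are unavailable. The size of the loss from dominant strategies when equivalence fails is also left open.

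## A Proofs for Necessity

### A.1 Proof of Lemma 1

Give every agent other than $i$ and $j$ a single type. Let the designer's cost be $c$ plus the sum of their value vectors.

**Step 1: A BIC mechanism.** Choose lotteries $x(k,\omega)$ supported on $M(k,\omega)$, with $x(\cdot,0)$ strictly implementable. Give $s^1$ a positive probability so small that the interim assignment $X(k)=\mathbb E_\omega[x(k,\omega)]$ is still strictly implementable, and fix payments that implement it strictly.

For small $\varepsilon>0$, give probability $(1-\varepsilon)/K$ to each $t^k$ and probability $\varepsilon/K$ to each $t^k_\varepsilon=t^k-\varepsilon h^k$. Treat $t^k_\varepsilon$ exactly like $t^k$. Agent $i$'s interim constraints hold by strictness.

For agent $j$, the optimality of $x(k,0)$ and $x(k,1)$ gives
$$[v_j(s^1)-v_j(s^0)]\cdot[x(k,1)-x(k,0)]\ge0 .$$
The inequality is strict for some $k$. Otherwise each $x(k,0)$ would be supported on $M(k,1)$, contrary to the hypothesis. So $j$'s interim assignment is strictly implementable, and we obtain a BIC mechanism.

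**Step 2: No equivalent DIC mechanism.** Suppose that a DIC allocation rule $y_\varepsilon$ delivers the same interim utilities and at least the same profit. Let $Y_\varepsilon$ be its interim allocation for $i$. Incentive compatibility gives
$$U_i(t^k_\varepsilon)-U_i(t^k)\ge[v_i(t^k_\varepsilon)-v_i(t^k)]\cdot Y_\varepsilon(k),$$
and the same relation holds with equality for $X(k)$. Subtracting and dividing by $\varepsilon$,
$$[\nabla v_i(t^k)\,h^k]\cdot[Y_\varepsilon(k)-X(k)]\ge-O(\varepsilon).$$
By (1),
$$\sum_k\mathbb E_\omega\big[(v_i(t^k)+v_j(s^\omega)-c)\cdot(y_\varepsilon(k,\omega)-x(k,\omega))\big]\ge-O(\varepsilon).$$
Adding these inequalities,
$$\sum_k\mathbb E_\omega\big[\phi(\cdot\,;k,\omega)\cdot(y_\varepsilon(k,\omega)-x(k,\omega))\big]\ge-O(\varepsilon).$$
If $y_\varepsilon$ exists for all small $\varepsilon$, take a limit point $y$ as $\varepsilon\to0$. Since $x$ attains the envelope, each $y(k,\omega)$ is supported on $M(k,\omega)$. Each $y_\varepsilon(\cdot,1)$ is implementable, so $y(\cdot,1)$ is implementable too. This contradicts the hypothesis. ∎

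### A.2 Proof of Lemma 2

If $[a]\ne[b]$, then $d(a)-d(b)$ is a nonzero analytic function of $(t,t')$.

For a curved triple, let $z:T_i\to\mathbb R^2$ collect the values of two of its alternatives relative to the third. If all partial derivatives of $z$, at all types, lay on one line through the origin, then a nontrivial combination of the coordinates of $z$ would be constant. This is impossible for a curved triple. So the determinant of some partial derivative at $t$ and some partial derivative at $t'$ is a nonzero analytic function of $(t,t')$.

Finitely many nonzero analytic functions on a connected open set are simultaneously nonzero on a dense set. Hence generic pairs are dense.

Now suppose that $j\neq i$ distinguishes $a$ from $b$. Choose $s^0,s^1$ so that $\gamma=v_j(s^1)-v_j(s^0)$ satisfies $\gamma(a)>\gamma(b)$. Let $t^1=t$ and $t^2=t'$. By the spanning condition, suitable $h^1,h^2,c$ make $\phi(\cdot\,;1,0)$ and $\phi(\cdot\,;2,0)$ equal to any two vectors on the triple, up to additive constants. Choose them so that:

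- at $(1,0)$, alternative $m$ leads by more than $\max\gamma-\min\gamma$;
- at $(2,0)$, alternative $b$ leads $a$ by $(\gamma(a)-\gamma(b))/2$, and $m$ trails both by more than $\max\gamma-\min\gamma$.

Make $c$ prohibitively large outside the triple. The unique maximizers for $(t^1,t^2)$ are then $(m,b)$ at $s^0$ and $(m,a)$ at $s^1$. The first assignment is strictly implementable because $d(b)>d(m)$. The second is not implementable because $d(a)<d(m)$. Lemma 1 gives a contradiction. ∎

### A.3 Proof of Lemma 3

Let $j$ be the other agent.

**Step 1: Reduction to concavity.** By Lemma 2, $d(m)$ lies strictly between $d(a)$ and $d(b)$ for every generic pair. By density,
$$(p(t')-p(t))(q(t')-q(t))\le0\quad\text{for all }t,t'.\tag{3}$$
Let $\tau=q-p$. By (3), $p=H(\tau)$ for a function $H$ on the interval $\tau(T_i)$ whose slopes lie in $[-1,0]$.

If $H$ is concave, every convex combination of the points $z_t$ lies weakly below the point of a type with the same $\tau$. By (3), no type is then strictly dominated. It remains to prove that $H$ is concave. Suppose it is not.

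**Step 2: A strictly convex arc.** Let $\tau_0$ be interior to $\tau(T_i)$. Take a segment $r\mapsto t(r)$ in $T_i$ on which $\tau-\tau_0$ takes both signs. By analyticity, $\tau-\tau_0$ changes sign at some $r_0$, and $\tau$ is strictly monotone near $r_0$.

Near $r_0$, the ratio $(dp/dr)/(d\tau/dr)$ is a bounded quotient of analytic functions, so it extends analytically. Thus $H$ is continuously differentiable near $\tau_0$, and $H'$ is an analytic function of $r$ there.

Since $H$ is not concave, there is a $\tau_0$ in no neighborhood of which $H'$ is nonincreasing. An analytic function is monotone on each side of $r_0$, close to $r_0$. Hence there is a subsegment on which $d\tau/dr\ne0$ and $H$ is strictly convex.

**Step 3: Virtual values.** Choose $s^0,s^1$ so that $v_j(s^1)-v_j(s^0)$ is larger at $m$ than at $a$ and $b$, by some $\gamma>0$. Choose types $t^1,t^2,t^3$ on the subsegment with $\tau_1<\tau_2<\tau_3$. Choose $h^k$ along the subsegment with $\nabla\tau(t^k)\cdot h^k=\tau_2-\tau_k$. Let
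$$\eta_k=H(\tau_2)-H(\tau_k)-H'(\tau_k)(\tau_2-\tau_k).$$
Then $\eta_2=0$ and $\eta_1,\eta_3>0$. Take the types close enough that $\eta_1,\eta_3<\gamma$, and fix $0<\eta<\min\{\eta_1,\eta_3\}$.

Agent $i$'s contribution to $\phi(b;k,\omega)-\phi(a;k,\omega)$ is $\tau_2$. Her contribution to $\phi(m;k,\omega)-\phi(a;k,\omega)$ is $\eta_k-H(\tau_2)$. We can therefore choose $c$, prohibitively large outside the triple, so that
$$\phi(a;k,\omega)=\phi(b;k,\omega),\qquad \phi(m;k,\omega)-\phi(a;k,\omega)=\eta_k-\eta-(1-\omega)\gamma .$$

At $s^0$, we have $M(k,0)=\{a,b\}$ for every $k$. Assigning $b$ with probabilities $0,\frac12,1$ is strictly implementable.

At $s^1$, types $t^1$ and $t^3$ must receive $m$, and $t^2$ must receive a lottery over $a$ and $b$. Let $\lambda$ be its weight on $b$. Implementability requires $t^1$ and $t^3$ to pay the same amount. It therefore requires $H(\tau)+\lambda\tau$ to be at least as large at $\tau_2$ as at both $\tau_1$ and $\tau_3$. This is impossible by strict convexity, and Lemma 1 gives a contradiction. ∎

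### A.4 Proof of Theorem 1: Statement 1 Implies Statement 2

Let agent $i$ be nonlinear, and fix a generic pair with difference $d$. Give two alternatives the same *color* if no agent other than $i$ distinguishes them. By Lemma 2:

> $(\ast)$ In every curved triple, the alternatives with the smallest and the largest $d$ have the same color.

Another agent is informed, so some alternatives $a',b'$ have different colors. If $[a']\ne[b']$, add an alternative whose point is off their line. If $[a']=[b']$, take a curved triple containing $a'$, and consider both it and the triple with $b'$ in place of $a'$. In either case, some curved triple has more than one color.

By $(\ast)$, this triple consists of $a,m,b$ with $d(a)<d(m)<d(b)$, where $a$ and $b$ are red, say, and $m$ is not.

*Every non-red alternative $y$ has $[y]=[m]$.* Suppose not. By symmetry, let $d(y)>d(m)$.

- By $(\ast)$, $\{a,m,y\}$ is not curved, so $[y]$ lies on the line through $[a]$ and $[m]$.
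- Then $\{a,y,b\}$ is curved, and $(\ast)$ forces $d(y)<d(b)$.
- Then $\{m,y,b\}$ is curved, and its extremes $m$ and $b$ have different colors. This contradicts $(\ast)$.

Let $P=\{y:d(y)<d(m)\}$ and $Q=\{y:d(y)>d(m)\}$. All their elements are red, which is condition 2 of Definition 3.

For $y\in Q$, the triple $\{m,y,b\}$ is not curved, by $(\ast)$. So $[y]-[m]=\kappa(y)([b]-[m])$, and $\kappa(y)>0$ because $d(y)>d(m)$. The same holds on $P$ with $a$ in place of $b$. Every remaining alternative has $[y]=[m]$ by genericity. This is condition 1, with $p$ and $q$ as in Lemma 3. That lemma gives condition 3. ∎

## B Proofs for Sufficiency

### B.1 Proof of Proposition 1

I prove in addition that types with the same $G$ can be given the same $G_s$ in every state. The proof is by induction on the number of slack inequalities among (2) and $G\ge0$. If $G\equiv0$, use $(U,G)$ in every state.

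Otherwise, let $f_t(z)=U(t)+G(t)\cdot(z-z_t)$, and write $|w|=w_1+w_2$. Among the vectors $G(t)$, choose $w$ with the largest $|w|$, and let $I=\{t:G(t)=w\}$. By (2), all types in $I$ have the same affine function $f_t=f$. Let $M=\{t:f(z_t)=U(t)\}$, which contains $I$.

**Step 1: A chord.** I claim that there is an affine function $\ell$, with gradient $\theta\ge0$ and $|\theta|=1$, such that:

- (a) $\theta$ vanishes in any coordinate in which $w$ vanishes;
- (b) $\ell(z_t)\ge0$ for $t\in M$;
- (c) if $\ell(z_t)>0$ and $f_{t'}(z_t)\ge f(z_t)$, then $t'\in I$.

Below, $w'=G(t')$. Note that $f_{t'}\le f$ at the points of $M$, by (2).

*Case 1: $w=(w_1,0)$.* The case $w=(0,w_2)$ is symmetric. Let $r\in M$ minimize $p$, and put $\ell=p-p(r)$. Then (a) and (b) hold.

Under the hypotheses of (c), $p(t)>p(r)$, so $q(t)\le q(r)$ because $r$ is not strictly dominated. Comparing $f_{t'}-f$ at $z_t$ and at $z_r$ gives
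$$(w_1'-w_1)(p(t)-p(r))+w_2'(q(t)-q(r))\ge0 .$$
Both terms are nonpositive, so $w'_1=w_1$. Since $|w'|\le|w|$, it follows that $w'=w$.

*Case 2: both coordinates of $w$ are positive.* Then (a) is vacuous. Let $l,r\in M$ minimize and maximize $\tau=q-p$.

If $\tau_l=\tau_r$, all types in $M$ have the same point, since none is strictly dominated. This point maximizes some $\theta\cdot z$ over the types. Put $\ell(z)=\theta\cdot(z-z_l)$. Then (b) holds and (c) is vacuous.

If $\tau_l<\tau_r$, let $\ell$ vanish at $z_l$ and $z_r$, with $|\theta|=1$. Neither point strictly dominates the other, so $\theta\ge0$. A type with $\tau_l\le\tau_t\le\tau_r$ and $\ell(z_t)<0$ would be strictly dominated by a point of the chord. This proves (b).

A type with $\ell(z_t)>0$ must satisfy $\tau_l<\tau_t<\tau_r$. Otherwise one of $l,r$ would be strictly dominated by a combination of $t$ and the other. Now write
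$$f_{t'}-f=(|w'|-|w|)\,\ell+L(\tau),$$
where $L$ is affine. We have $L\le0$ at $\tau_l$ and $\tau_r$. Under the hypotheses of (c), both terms are therefore nonpositive at $z_t$, while their sum is nonnegative. Hence $|w'|=|w|$ and $L(\tau_t)=0$. This forces $L\equiv0$ and $w'=w$, which proves the claim.

**Step 2: Subtracting an offer.** Taking $t'=t$ in (c) shows that $\ell(z_t)\le0$ outside $I$. Together with (b), this shows that
$$U^\circ(t)=\max\{\ell(z_t),0\},\qquad G^\circ(t)=\theta\,\mathbf 1_{t\in I}$$
is a menu.

Every inequality that binds for $(U,G)$ also binds for $(U^\circ,G^\circ)$. For the nonnegativity constraints this follows from (a). For (2), suppose that $U(t)=f_{t'}(z_t)$. If $t'\in I$, then $t\in M$, and $U^\circ(t)=\ell(z_t)$ by (b). If $t'\notin I$, then $U^\circ(t)=0$ by (c).

Consequently $(U',G')=(U,G)-\varepsilon(U^\circ,G^\circ)$ is a menu for small $\varepsilon>0$. The largest such $\varepsilon$ is finite because $G'\ge0$, and it leaves strictly fewer slack inequalities. Since $G'\le G$, the induction hypothesis splits $(U',G')$ into menus $(u'_s,G'_s)$. Each $G'_s$ is constant on $I$.

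**Step 3: Restoring the offer.** Let $t_0$ be a lowest-ranked type in $I$, and let
$$\rho(s)=\sigma(t_0,s)-\nu(t_0)\cdot G'_s(t_0)\ge0$$
be its remaining capacity. Then $\mathbb E[\rho]\ge\varepsilon\,\nu(t_0)\cdot\theta>0$. Define
$$(u_s,G_s)=(u'_s,G'_s)+\frac{\varepsilon\rho(s)}{\mathbb E[\rho]}\,(U^\circ,G^\circ).$$
These are menus with expectation $(U,G)$. For $t\in I$,
$$\nu(t)\cdot G_s(t)\le\nu(t_0)\cdot G_s(t_0)\le\sigma(t_0,s)\le\sigma(t,s).$$
Outside $I$, we have $G_s=G'_s$. Types with the same $G$ have the same $G'$ and $G^\circ$, and hence the same $G_s$. ∎

### B.2 Proof of Theorem 1: Statement 2 Implies Statement 3

Adding a mean-zero function of $t_{-i}$ to $u_i$ affects neither (DIC) nor $U_i$. I normalize $\mathbb E[u_i\mid t_{-i}]$ to be constant. Then (DIC) bounds $u_i$ in terms of the valuations and $U_i$, so we may take limits of DIC mechanisms.

By mixing the given BIC mechanism with a small weight on the uniform lottery and passing to the limit, we may assume that every $x(t)$ has full support. An uninformed agent is handled by setting $u_i(t)=U_i(t_i)$. Among the informed agents, I call an agent Hotelling only if she is not linear.

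**Step 1: Blocks.** For a Hotelling agent $i$, the functions $1,p,q$ are linearly independent. So she distinguishes $P_i$ from $Q_i$, and she distinguishes $E_i=P_i\cup Q_i$ from its complement.

The sets $E_i$ are disjoint. Suppose $E_i$ meets $E_j$. Agent $j$ distinguishes nothing within $E_i$, so $E_i\subseteq E_j$. But then $i$ distinguishes two alternatives in $E_j$, a contradiction.

Partition $A$ into *blocks*: the sets $E_i$ and the remaining singletons. Each informed linear agent's index $g_j$ is constant on every block.

**Step 2: Rearrangement.** For $y\in\Delta(A)$, let
$$\Omega(y)=\sum_{\text{blocks }B}y(B)\log y(B)+\sum_{R}\sum_{a\in R}y(a)\log\frac{y(a)}{y(R)},$$
where $R$ ranges over all the sets $P_i$ and $Q_i$. This function is continuous and convex.

Define the *amount* that a lottery $y$ gives to a linear agent $j$ as $g_j\cdot y$. For a Hotelling agent $i$, define it as the pair
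$$\Big(\sum_{a\in P_i}\kappa(a)y(a),\ \sum_{a\in Q_i}\kappa(a)y(a)\Big).$$
Minimize $\mathbb E[\Omega(y(t))]$ over allocation rules $y$ that have the same ex ante probabilities as $x$ and give every type the same interim amount $G_i(t_i)$ as $x$.

The constraints are affine, and the relative interior point $x$ satisfies them. Lagrange multipliers therefore exist, and a minimizer also minimizes the Lagrangian (Rockafellar 1970, Theorems 28.1 and 28.2). Thus each $y(t)$ maximizes $\phi(\cdot,t)\cdot y-\Omega(y)$ over $\Delta(A)$, where
$$\phi(a,t)=\phi_0(a)+\sum_{j\text{ linear}}\mu_j(t_j)g_j(a)+\sum_{i\text{ Hotelling}}\ \sum_{R\in\{P_i,Q_i\}}\mu_R(t_i)\kappa(a)\mathbf 1_{a\in R}.$$

Let $W_R(\mu)=\log\sum_{a\in R}e^{\phi_0(a)+\kappa(a)\mu}$. This is a convex, increasing bijection of $\mathbb R$. Let
$$S_i(t_i)=\max_{R\in\{P_i,Q_i\}}W_R(\mu_R(t_i)).$$
Maximizing first within each $R$, then within each block, and then across blocks gives the following.

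- Conditional on $R$, alternative $a$ has probability proportional to $e^{\phi_0(a)+\kappa(a)\mu_R(t_i)}$.
- $R$ has positive probability only if $W_R(\mu_R(t_i))=S_i(t_i)$.
- Block $B$ has probability proportional to $\exp\big(S_B+\sum_j\mu_j(t_j)g_j(B)\big)$. Here $S_B=S_i(t_i)$ for $B=E_i$, and $S_B=\phi_0(a)$ for $B=\{a\}$.

**Step 3: Hotelling agents.** Fix such an agent $i$, rank her types by $S_i$, and let $s=t_{-i}$. The probability $\sigma(t_i,s)$ of $E_i$ is nondecreasing in the rank.

For $R\in\{P_i,Q_i\}$, let $\lambda_R(t_i)$ be the conditional lottery above, evaluated at $\mu=W_R^{-1}(S_i(t_i))$. This is the lottery that $y$ uses whenever $R$ has positive probability. Its mean quality is
$$\bar\kappa_R(t_i)=W_R'\big(W_R^{-1}(S_i(t_i))\big)>0,$$
which is nondecreasing in the rank. So $\nu=(1/\bar\kappa_{P_i},\,1/\bar\kappa_{Q_i})$ is nonincreasing, and
$$\nu(t_i)\cdot G_i(t_i)=\mathbb E_s[\sigma(t_i,s)].$$

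By BIC, $(U_i-\beta,G_i)$ is a menu. Proposition 1 splits it into menus $(u_s,G_s)$ with $\nu\cdot G_s\le\sigma$. The two sides have the same expectation, so they are equal in every state.

Replace the allocation within $E_i$ by using $\lambda_R(t_i)$ with probability $G_{s,R}(t_i)/\bar\kappa_R(t_i)$, and set $u_i=u_s+\beta$. Agent $i$ now receives the amounts $G_s$, so (DIC) holds for her. The probability of $E_i$ is unchanged at every profile, so the other agents' amounts are unchanged. The probability of each alternative conditional on $t_i$ is also unchanged. Do this for every Hotelling agent.

**Step 4: Linear agents.** Fix an informed linear agent $j$, and let $s=t_{-j}$. Her amount depends on $t_j$ only through $\mu_j(t_j)$. It is strictly increasing in $\mu_j$, because its derivative is the variance of $g_j$ under the block probabilities.

Group her types by their interim amounts $G^1<\dots<G^K$. In every state, the same groups have amounts $G^1_s<\dots<G^K_s$. By BIC, there are a constant $u_0$ and cutoffs $\xi_k$ that weakly separate the groups below $k$ from the others, such that
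$$U_j-\beta=u_0+G^1\xi+\sum_{k\ge2}(G^k-G^{k-1})\max\{\xi-\xi_k,0\}.$$
Define $u_j(\cdot,s)$ by the same formula with $G^k_s$ in place of $G^k$. The right side is convex in $\xi$ and has subgradient $G_s^k$ at each type in group $k$. So (DIC) holds, and the expectation of $u_j$ over $s$ is $U_j$.

Finally, an agent's expected value depends only on her interim amounts and the ex ante probabilities. These are preserved, as are her interim utilities. Her expected payment is therefore preserved. ∎

## C Proofs for Continuous Priors and Auctions

### C.1 Proof of Proposition 2

**Failure.** Appendix A obtains its counterexample from Lemma 1. In that mechanism, every type strictly prefers its option to every different option. Spread each atom uniformly over a ball of radius $r$, and give all types in the ball the option of its center. For small $r$ the mechanism remains BIC.

Suppose that an equivalent DIC mechanism exists for all small $r$. Average it over products of balls. The result satisfies (DIC), the utility requirement and the profit requirement for the original prior, up to $O(r)$. With the normalization in B.2, a limit as $r\to0$ contradicts the counterexample.

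**Equivalence.** Fix $\varepsilon>0$. Up to a null set, partition each support into finitely many cells of positive probability on which $v_i$, $X_i$ and $U_i$ vary by at most $\varepsilon$ in each coordinate. Choose a representative $r_i$ in each cell and give it the cell's probability.

Let $\bar x$ be the average of $x$ over products of cells, and let $e_i(r_i)=X_i(r_i)-\bar X_i(r_i)$. With $\eta=n|A|\varepsilon$, the rule
$$(1-\eta)\Big(\bar x+\sum_ie_i\Big)+\eta\cdot(\text{uniform lottery})$$
takes values in $\Delta(A)$. Its interim allocation for $i$ is $(1-\eta)X_i(r_i)$ plus a constant vector of size $O(\varepsilon)$. It is therefore BIC, with interim utilities $U_i+O(\varepsilon)$.

Apply Theorem 1 and extend the resulting normalized DIC mechanism as a step function. These step functions are uniformly bounded, and they satisfy all the required linear equalities and inequalities up to $O(\varepsilon)$. A weak-$*$ limit in $L^\infty$ as $\varepsilon\to0$ satisfies them almost everywhere. ∎

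### C.2 Proof of Theorem 2

Sufficiency follows from Theorem 1. For necessity, suppose that buyer 1 is not linear.

**Step 1: Types and alternatives.** Buyer 1 has two bundles whose values have non-proportional derivatives. By analyticity, we can label them $B_1,B_2$ and find an interval on which $0<v_1'(B_1,\cdot)<v_1'(B_2,\cdot)$ and the ratio of the derivatives is strictly monotone. Choose types $t^1<t^2<t^3$ in this interval, with probabilities $f_1,f_2,f_3$. Give buyer 2 two types $s_L<s_H$, and give every other buyer one type.

Let $a_0$ assign all goods to buyer 2. For $k=1,2$, let $a_k$ assign $B_k$ to buyer 1 and nothing to anyone else. Make all other assignments prohibitively costly.

On $(a_0,a_1,a_2)$, let $d=v_1(t^2)-v_1(t^1)$ and $e=v_1(t^3)-v_1(t^2)$. Then $0=d_0<d_1<d_2$ and $0=e_0<e_1<e_2$, and $d$ and $e$ are not proportional.

**Step 2: Virtual values.** Use the participation constraints of the lowest types and the adjacent downward incentive constraints. They bound profit by expected virtual surplus net of cost, with equality when they bind. Buyer 1's virtual values are
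$$\psi^1=v_1(t^1)-\frac{1-f_1}{f_1}d,\qquad\psi^2=v_1(t^2)-\frac{f_3}{f_2}e,\qquad\psi^3=v_1(t^3).$$
Buyer 2's virtual value for $a_0$ is her true value at $s_H$. At $s_L$ it is lower by at least $\gamma=v_2(a_0,s_H)-v_2(a_0,s_L)>0$, whatever her prior.

Let $\delta=\psi^2-\psi^1=d/f_1-(f_3/f_2)e$. Choose $f$ so that $f_1f_3/f_2$ lies strictly between the distinct positive numbers $d_1/e_1$ and $(d_2-d_1)/(e_2-e_1)$. Then $a_1$ is either the unique maximizer or the unique minimizer of $\delta$.

Fix $0<\eta<\gamma$ with $2\eta<\min\{|\delta_1-\delta_0|,|\delta_1-\delta_2|\}$.

- **If $a_1$ maximizes $\delta$,** choose costs so that the virtual surpluses of $(a_0,a_1,a_2)$ at $(t^1,s_H)$ are $(2\eta,0,\eta)$. On the envelope, $t^2$ receives $a_1$ in both states, while $t^1$ receives $a_0$ at $s_H$ and $a_2$ at $s_L$. Make $s_L$ rare.
- **If $a_1$ minimizes $\delta$,** choose the same surpluses at $(t^2,s_H)$. On the envelope, $t^1$ receives $a_1$ in both states, while $t^2$ receives $a_0$ at $s_H$ and $a_2$ at $s_L$. Make $s_H$ rare.

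All these maximizers are unique. In both cases, $t^2$ receives a higher-indexed alternative than $t^1$ in the common state, and a lower-indexed one in the rare state. Since $\psi^3-\psi^2$ is a positive multiple of $e$, type $t^3$ receives a weakly higher-indexed alternative than $t^2$ in both states.

**Step 3: The gap.** Let $X^k$ be the interim allocation of $t^k$. If the rare state is rare enough, $X^2-X^1$ and $X^3-X^2$ have nonnegative inner products with both $d$ and $e$. The utilities
$$U^1=0,\qquad U^2=d\cdot X^1,\qquad U^3=U^2+e\cdot X^2$$
then satisfy all of buyer 1's interim constraints. Buyer 2 wins weakly more often at $s_H$, so her constraints also hold with the corresponding binding utilities.

A BIC auction therefore attains the expected upper envelope, and every optimal auction must lie on the envelope. In the rare state the envelope has $d\cdot[x(t^2,s)-x(t^1,s)]<0$, which violates (DIC). The best DIC profit is the value of a feasible, bounded linear program and is attained. It is therefore strictly below the best BIC profit. ∎
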